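# Oshima's theorem on convolutions of KZ-type equations from a single identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oshima determined how the joint spectra of commuting residue matrices of a KZ-type equation change under middle convolution. We give a shorter proof. Modulo constant functions, every convolved residue is a constant matrix plus the Laplacian of a complete graph. If the tournament tree is hung from the convolution variable, this gives one identity indexed by the vertices of the tree. At the inner vertices the identity is the simultaneous triangularization. At the leaves it gives the action on the kernels, including the kernel at infinity.

## 1. The theorem

Let $n\ge2$, $L=\{0,\dots,n-1\}$, $B=L\setminus\{0\}$ and $V=\mathbb C^N$. We often omit the braces of singletons. A KZ-type equation

$$\frac{\partial u}{\partial x_i}=\sum_{j\ne i}\frac{A_{ij}}{x_i-x_j}\,u\qquad(i\in L)$$

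is given by matrices $A_{ij}=A_{ji}\in\operatorname{End}V$ with $[A_{ij},A_{kl}]=[A_{ij},A_{ik}+A_{jk}]=0$ for distinct indices. Put

$$A_I=\sum_{i<j,\ i,j\in I}A_{ij}\quad(I\subset L),\qquad A_{0\infty}=-\sum_{j\in B}A_{0j}.$$

By these relations, $A_{ij}$ commutes with $A_M$ whenever $M$ contains both or neither of $i,j$. Hence

$$[A_I,A_M]=0\quad\text{if $I$ and $M$ are nested or disjoint.}\tag{1}$$

**Convolution.** View $V^B$ as the space of functions $f:B\to V$, on which $\operatorname{End}V$ acts pointwise. Let $\iota_Jv$ be the function equal to $v$ on $J$ and to $0$ elsewhere. The convolution in $x_0$ with parameter $\mu\in\mathbb C$ [DR, Ha] has the residues

$$\begin{aligned}
\tilde A_{0i}f&=\iota_i\Bigl(\mu f(i)+\sum_{q\in B}A_{0q}f(q)\Bigr),\\
\tilde A_{ij}f&=A_{ij}f+\iota_iA_{0j}\bigl(f(i)-f(j)\bigr)+\iota_jA_{0i}\bigl(f(j)-f(i)\bigr)
\end{aligned}\tag{2}$$

for distinct $i,j\in B$. The sums $\tilde A_I$ are defined like $A_I$. Put

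$$\mathcal K_j=\iota_j\ker A_{0j}\quad(j\in B),\qquad \mathcal K_\infty=\iota_B\ker(A_{0\infty}-\mu).$$

For $\mu\neq0$, the middle convolution is the quotient of $V^B$ by the direct sum of these spaces.

**Tournaments.** Let $\mathcal I$ be a maximal family of pairwise nested or disjoint subsets of $L$, each of size at least $2$. By maximality, $L\in\mathcal I$, and each $K\in\mathcal I$ is the disjoint union of two *children*, each a member of $\mathcal I$ or a singleton. We call $K$ their *parent*. Thus $\mathcal I$ is the set of inner vertices of a binary tree, and each $I\in\mathcal I$ contains exactly $|I|-1$ members of $\mathcal I$.

For each $K\in\mathcal I$ choose a child $b(K)$ not containing $0$. List $\mathcal I$ as $K_1,\dots,K_{n-1}$ in any way such that

- the members containing $0$ appear in increasing order, and
- every other member appears after its parent.

The orders used in [O2] have both properties. Finally, let $\mu_I=\mu$ if $0\in I$ and $\mu_I=0$ otherwise, and put

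$$A_I^K=\begin{cases}A_{I\cup0}+\mu_I&\text{if }K\subset I,\\ A_{I\setminus0}&\text{otherwise.}\end{cases}\tag{3}$$

For commuting matrices $M_I$, write $[M_I]_{I\in\mathcal I}$ for the multiset of joint eigenvalues, counted with algebraic multiplicity. The $\tilde A_I$, $I\in\mathcal I$, commute because the convolution is again of KZ type [Ha]. This fact serves only to give meaning to their joint spectrum, and §4 checks it directly.

**Theorem** (Oshima [O2, §5]).

**(a)** *The block matrix $U$ with block columns $\iota_{b(K_1)},\dots,\iota_{b(K_{n-1})}$ is invertible. For every $I\in\mathcal I$, the matrix $U^{-1}\tilde A_IU$ is block upper triangular, with diagonal blocks $A_I^{K_1},\dots,A_I^{K_{n-1}}$.*

**(b)** *We have*

$$[\tilde A_I]_{I\in\mathcal I}=\bigsqcup_{K\in\mathcal I}[A_I^K]_{I\in\mathcal I}.$$

*In particular, the spectrum of $\tilde A_I$ consists of $|I|-1$ copies of that of $A_{I\cup0}+\mu_I$ and $n-|I|$ copies of that of $A_{I\setminus0}$.*

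**(c)** *The spaces $\mathcal K_j$ and $\mathcal K_\infty$ are invariant, and*

$$\begin{aligned}
[\tilde A_I|_{\mathcal K_j}]_{I\in\mathcal I}&=[A_I^{\{j\}}|_{\ker A_{0j}}]_{I\in\mathcal I}\qquad(j\in B),\\
[\tilde A_I|_{\mathcal K_\infty}]_{I\in\mathcal I}&=[A_I^{L}|_{\ker(A_{0\infty}-\mu)}]_{I\in\mathcal I}.
\end{aligned}$$

No genericity, irreducibility or semisimplicity is assumed. This is the whole of the main theorem of [O2], with three points of the printed text made precise.

1. The printed formula for a single $\tilde A_I$ has $\mu$ in place of $\mu_I$. This is a misprint, since $\tilde A_I$ does not depend on $\mu$ when $0\notin I$.
2. The printed definition of $U$ has its two indices interchanged. The proof in [O2] uses columns, as we do.
3. In [O2], $\mathcal K_\infty$ is defined as $\ker\tilde A_{0\infty}$, which equals our space when $\mu\ne0$. For $\mu=0$ it can be larger, and then the last formula does not hold for it. Section 4 gives the correct formula in that case.

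## 2. Previous work and what is new

Middle convolution is due to Katz [K]. Dettweiler and Reiter [DR] gave its matrix form and its effect on the residues of an ordinary differential equation. Haraoka [Ha] extended it to several variables. Oshima found its effect on joint spectra for $n=4$ in [O1] and for all $n$ in [O2]. Later work places the construction in Lie algebra (co)homology [Hi, M], and [M, Lemma 3.5] bounds the spectrum of a single sum of residues in that setting. To my knowledge, the proof in [O2] is the only previous proof of the full theorem.

That proof computes $\tilde A_I$ as a block matrix twice, for $0\notin I$ and for $0\in I$, and records thirteen formulas in two lemmas. It then labels $\mathcal I$ by two indices, controls a flag of subspaces by an induction over the labels and a dimension count, and describes the action on the flag in four cases. The kernel at infinity needs a further calculation.

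The theorem and the matrix $U$ are Oshima's. What is new here is the proof, which replaces all these steps by the single identity (6) below. It rests on two changes of viewpoint.

- **Work with functions on $B\cup\{\infty\}$ modulo constants.** The two kinds of $\tilde A_I$ then have the same form, and $\mathcal K_\infty$ becomes one of the $\mathcal K_j$.
- **Hang the tree from the leaf $0$.** The order on $\mathcal I$ then just runs from top to bottom. The flag consists of the functions that are constant on the pieces of the tree, so the required inclusions can be read off.

The flag argument is modelled on the diagonalization of scalar hierarchical Laplacians by Haar-type wavelets [KK, BK]. For the original matrices $A_I$, the idea of treating $\infty$ as one more index and passing to complements appears in [O1] and [O2, §§3, 7.1]. A difference form of the single residue $\tilde A_{ij}$, as in (2), is also used in [N, §3.1].

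## 3. Proof

### Step 1. Each $\tilde A_I$ is a constant matrix plus a Laplacian

Let $P=B\cup\{\infty\}$. Extending functions by $f(\infty)=0$ identifies $V^B$ with

$$W=V^P/\{\text{constant functions}\}.$$

Now $\iota_J$ makes sense for every $J\subset P$, and $\iota_\infty=-\iota_B$. Define weights

$$a_j=A_{0j}\quad(j\in B),\qquad a_\infty=A_{0\infty}-\mu,\qquad a_S=\sum_{q\in S}a_q\quad(S\subset P).$$

Then $a_P=-\mu$, and $\mathcal K_p=\iota_p\ker a_p$ for every $p\in P$.

Let $1_S$ denote multiplication by the indicator function of $S$, and put

$$(D_Sf)(p)=\sum_{q\in S}a_q\bigl(f(p)-f(q)\bigr)\qquad(p\in P).$$

Since $D_S$ kills constants, every product $1_RD_S$ acts on $W$. Since $D_Sf-a_Sf$ is constant, $D_S$ itself acts on $W$ as $a_S$. The definition (2) now reads

$$\tilde A_{0i}=-1_iD_P,\qquad \tilde A_{ij}=A_{ij}+1_iD_j+1_jD_i .$$

Sum these formulas, using $1_iD_i=0$. For $R\subset B$ and $R^c=P\setminus R$ we get

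$$\begin{aligned}
\tilde A_R&=A_R+1_RD_R,\\
\tilde A_{R\cup0}&=A_R-1_RD_{R^c}=(A_R-a_{R^c})+1_{R^c}D_{R^c},
\end{aligned}$$

where $A_R-a_{R^c}=A_R+a_R+\mu=A_{R\cup0}+\mu$.

Given $I\in\mathcal I$, let $S$ be whichever of $I$ and $(L\cup\infty)\setminus I$ does not contain $0$, and let $X=A_I+\mu_I$. We have shown that

$$\tilde A_I=X+1_SD_S,\qquad X+a_S=A_{I\triangle0},\tag{4}$$

where $\triangle$ is symmetric difference. The operator $1_SD_S$ is the Laplacian of the complete graph on $S$ with weights $a_q$. Applying (4) to $\iota_Jv$ gives, for any $J\subset P$,

$$\tilde A_I\iota_J=\iota_JX+\iota_{S\cap J}\,a_S-\iota_S\,a_{S\cap J}.\tag{5}$$

### Step 2. The identity

Let $T$ be the tree whose inner vertices are the members of $\mathcal I$ and whose leaves are the singletons of $L\cup\infty$. Each child is joined to its parent, and $L$ is joined to $\infty$. For $I\in\mathcal I$, let $e_I$ be the edge leaving $I$ towards $\infty$. It separates the vertices contained in $I$ from all the others.

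**Hang $T$ from the leaf $0$.** The words "above" and "below" refer to this position; §4 has a picture. The set of leaves below $e_I$ is $S$.

A vertex $K$ is below $e_I$ when exactly one of the statements $0\in I$ and $K\subset I$ holds. So by (3) and (4), $A_I^K=X+a_S$ if $K$ is below $e_I$, and $A_I^K=X$ otherwise.

Let $K\neq\{0\}$ be a vertex. If $K$ is a leaf, put $J=K$. If $K$ is inner, put $J=b(K)$. As $0\notin b(K)$, this is the leaf set of one of the two branches below $K$.

If $K$ is below $e_I$, then $S\cap J=J$. If not, the subtree below $e_I$ avoids $K$, so $S\cap J$ is $S$ or $\emptyset$, and the last two terms of (5) cancel. Therefore

$$\boxed{\ \tilde A_I\,\iota_J=\iota_J\,A_I^K-\varepsilon\,\iota_S\,a_J\ }\tag{6}$$

where $\varepsilon=1$ if $K$ is below $e_I$, and $\varepsilon=0$ otherwise.

### Step 3. Inner vertices give (a) and (b)

The two conditions on the list $K_1,\dots,K_{n-1}$ say that each inner vertex comes after those above it. Delete the vertices $0,K_1,\dots,K_\ell$ from $T$. Let $W_\ell\subset W$ consist of the functions that take equal values at points of $P$ in the same remaining component. Then $W_0=0$ and $W_{n-1}=W$.

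Deleting $K_\ell$ splits one component into two branches, one of which has leaf set $b(K_\ell)$. Hence

$$W_\ell=W_{\ell-1}\oplus\iota_{b(K_\ell)}V .$$

So $U$ is invertible, and its first $\ell$ block columns span $W_\ell$.

Take $K=K_\ell$ in (6). If $\varepsilon=1$, the upper end of $e_I$ is among $0,K_1,\dots,K_{\ell-1}$. Once these are deleted, no component meets both $S$ and $P\setminus S$, so $\iota_SV\subset W_{\ell-1}$. Thus in all cases

$$\tilde A_I\,\iota_{b(K_\ell)}v\equiv\iota_{b(K_\ell)}A_I^{K_\ell}v\pmod{W_{\ell-1}}.$$

This proves (a). The joint spectrum of commuting block triangular matrices is the union of the joint spectra of their diagonal blocks. Exactly $|I|-1$ of the $n-1$ sets $K\in\mathcal I$ lie in $I$. This proves (b).

### Step 4. Leaves give (c)

Take $K=\{p\}$ with $p\in P$. The last term of (6) vanishes on $\ker a_p$, so

$$\tilde A_I\,\iota_pv=\iota_pA_I^{\{p\}}v\qquad(v\in\ker a_p).$$

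By (1), $A_I^{\{p\}}$ commutes with $a_p$. Indeed, for $p\in B$ its index set contains both or neither of $0,p$. For $p=\infty$ we have $A_I^{\{\infty\}}=A_{I\setminus0}$ and $a_\infty=A_B-A_L-\mu$.

Hence $\ker a_p$ and $\mathcal K_p$ are invariant, and the isomorphism $\iota_p:\ker a_p\to\mathcal K_p$ intertwines the two families of operators. Finally, $A_I^{\{\infty\}}-A_I^L$ equals $0$ for $I\ne L$ and $a_\infty$ for $I=L$, so it vanishes on $\ker a_\infty$. This proves (c). ∎

## 4. Complements

**An example.** Let $n=4$ and $(K_1,K_2,K_3)=(\{0,1\},L,\{2,3\})$, with chosen children $\{1\},\{2,3\},\{2\}$. The hung tree is

```
      0
      |
    {0,1}
    /   \
   1     L
        / \
       ∞  {2,3}
           / \
          2   3
```

For $I=\{0,1\}$, the edge $e_I$ joins $\{0,1\}$ to $L$. So $S=\{2,3,\infty\}$ and $\iota_S=-\iota_1$. For $I=\{2,3\}$ we have $S=I$. Identity (6) gives

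$$U^{-1}\tilde A_{01}U=\begin{pmatrix}A_{01}+\mu&A_{02}+A_{03}&A_{02}\\0&0&0\\0&0&0\end{pmatrix},\qquad
U^{-1}\tilde A_{23}U=\begin{pmatrix}A_{23}&0&0\\0&A_{23}&-A_{02}\\0&0&A_{023}\end{pmatrix},$$

in agreement with [O2, §6, case 4].

**The space $\ker\tilde A_{0\infty}$ for $\mu=0$.** By (2), this space is the kernel of $\sigma f=\sum_{j\in B}a_jf(j)$. Its dimension can exceed $N$, for instance when $n\ge3$ and all $A_{ij}=0$. So the last formula of (c) cannot apply to it in general. Instead, for $j\in B$, identity (6) gives

$$\sigma\tilde A_I\iota_j=\bigl(A_I^{\{j\}}-\varepsilon a_S\bigr)a_j=Xa_j=A_I\,\sigma\iota_j .$$

Thus $\sigma\tilde A_I=A_I\sigma$. The joint spectrum on $\ker\tilde A_{0\infty}$ is therefore the multiset in (b), with the joint spectrum of $(A_I)_{I\in\mathcal I}$ on $\sum_j\operatorname{im}A_{0j}$ removed.

**The $\tilde A_I$ commute.** This is known, and we check it only so that the note depends on no cited result. Let $I,I'\in\mathcal I$ have associated sets $S,S'$, and fix $p\in P$. By (1), the matrices $a_p$, $Y=A_I^{\{p\}}$ and $Y'=A_{I'}^{\{p\}}$ commute pairwise.

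The sets $S,S'$ are nested or disjoint. By symmetry we may assume that $S\subset S'$, or that they are disjoint and $p\notin S$. In both cases (5) gives $\tilde A_I\iota_{S'}=\iota_{S'}X$. Applying (5) twice, we find that $\tilde A_I\tilde A_{I'}\iota_p$ and $\tilde A_{I'}\tilde A_I\iota_p$ both equal

$$\begin{cases}\tilde A_{I'}\iota_pX&\text{if }p\notin S\ \ (\text{here }Y=X),\\ \iota_pYY'-\iota_SY'a_p-\iota_{S'}Xa_p&\text{if }p\in S\ \ (\text{here }Y=X+a_S).\end{cases}$$

The images of the $\iota_p$ span $W$, so $\tilde A_I$ and $\tilde A_{I'}$ commute.
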